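\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\LL}{\operatorname{LL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\imd}{\preccurlyeq}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}

\title{Doob's inequality for Banach-valued orthomartingales along arbitrary lower sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that Doob's maximal inequality holds for Banach-valued orthomartingales along every increasing sequence of $N$ lower sets of $\N^d$, up to a power of $\log\log N$. For real fields and $d=2$, the loss in $\mathbb L^2$ is $\sqrt{\log\log N}$, whereas the Rademacher--Menshov inequality gives $\log N$. The inequality also covers certain fields whose filtrations do not commute. Among those, some loss is unavoidable: we construct a square-summable field, a martingale difference in each coordinate, whose triangular sums diverge almost surely. We give applications to laws of large numbers, to weighted sums, and to hyperbolic partial sums of multiple Haar and Fourier series.
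\end{abstract}

\section{Maximal inequalities on lower sets}

\subsection{Introduction, motivations and summary of the results}

Doob's inequality controls the sums of martingale differences over all initial segments of $\N=\{1,2,\dots\}$. The initial segments of $\N^d$ are the \emph{lower sets}, that is, the sets $\Lambda$ such that $j\in\Lambda$ and $i\imd j$ imply $i\in\Lambda$, where $\imd$ is the coordinatewise order. Rectangles are lower sets. So are simplices, the positive parts of balls, and the regions $\{i_1\cdots i_d\le n\}$.

The theory of orthomartingales has mostly been developed for rectangles. It includes Cairoli's maximal inequality \cite{Cai}, Giraudo's deviation inequality in smooth Banach spaces \cite{Gir}, and the recent comparisons of maximal and square functions by Rey \cite{Rey} and Rzeszut \cite{Rze}. Sums over general sets appear in \cite[Subsection 2.3]{Gir}, but they are estimated one set at a time. For strong martingales in the sense of \cite{Wal}, the sums over increasing lower sets form an ordinary martingale. For orthomartingales they do not. Already for the double Haar system, the $\sigma$-algebras attached to $(i_1-1,i_2)$ and $(i_1,i_2-1)$ together generate the one attached to $(i_1,i_2)$. As stressed in \cite{Gir}, stopping times are not available either.

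What remains are bounds that ignore the shape of the sets. For the maximum of $N$ nested sums in $\mathbb L^2$, the Rademacher--Menshov inequality loses a factor $\log N$ (see \cite{KS}). For non-overlapping Haar polynomials in one variable the optimal loss is $\sqrt{\log N}$ \cite{Kar}, and for $N$ Marcinkiewicz multipliers in $d$ variables it is $(\log N)^{d/2}$ \cite{Hon}. M\'oricz's theorem \cite{Mor} avoids any loss, but it needs moments of order larger than two and a deterministic bound on the size of the sums. We know of no earlier bound for general orthomartingales on lower sets that is better than a power of $\log N$.

The contributions of this paper are the following.
\begin{enumerate}
\item We reduce the loss to a power of $\log\log N$. This holds in every dimension, for every increasing sequence of lower sets and in every smooth Banach space. No assumption on the distributions, no extra moment and no regularity of the filtration is needed.
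\item We show that, in the class of fields covered by this inequality, the loss cannot be replaced by a constant. Thus the martingale property in each coordinate gives Doob's inequality on rectangles, but not on triangles.
\item We deduce almost sure convergence theorems. For example, the dyadic hyperbolic sums of a double Fourier series converge almost everywhere as soon as $\sum_k|\widehat f(k)|^2\log\log\log(|k|+16)<\infty$.
\end{enumerate}
The counterexample uses filtrations that do not commute. Whether the loss can be removed for commuting filtrations is not settled here. The second result shows that a proof would have to use commutation in an essential way.

\subsection{The maximal inequality and a counterexample}

Let $(\G^\ell_j)_{j\ge0}$, $1\le\ell\le d$, be $d$ filtrations, and write $\E^\ell_j=\E[\,\cdot\mid\G^\ell_j]$. Let $\B$ be a separable $r$-smooth Banach space, $1<r\le2$. This means that $\B$ has an equivalent norm whose modulus of smoothness is $O(t^r)$. Hilbert spaces are $2$-smooth. We fix $p\in(1,r]$.

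\begin{Definition}\label{def}
A $\B$-valued random field $(X_i)_{i\in\N^d}$ with $\E\norm{X_i}^p<\infty$ for all $i$ is \emph{admissible} if the following hold for each $i$.
\begin{enumerate}
\item For each $\ell$, the variable $X_i$ is $\G^\ell_{i_\ell}$-measurable and $\E^\ell_{i_\ell-1}X_i=0$.
\item Every variable obtained from $\norm{X_i}^p$ by applying some of the operators $\E^\ell_{i_\ell-1}$, in any order, is $\G^k_{i_k}$-measurable for all $k$.
\end{enumerate}
\end{Definition}

There are two basic examples.

\emph{Orthomartingale differences.} Let $(\F_i)$ be a completely commuting filtration, that is, $\E[\E[Y\mid\F_i]\mid\F_j]=\E[Y\mid\F_{\min\{i,j\}}]$ for all integrable $Y$. Suppose that $X_i$ is $\F_i$-measurable and that $\E[X_i\mid\F_{i-e_\ell}]=0$ for each $\ell$. Put $\G^\ell_j=\bigvee_{i:\,i_\ell=j}\F_i$. On $\F_i$-measurable variables, $\E^\ell_{i_\ell-1}$ coincides with $\E[\,\cdot\mid\F_{i-e_\ell}]$. Hence every orthomartingale difference field with finite $p$-th moments is admissible.

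\emph{Fields with predictable norms.} If item 1 holds and $\norm{X_i}$ is $\G^\ell_{i_\ell-1}$-measurable for each $\ell$, then the field is admissible, whether or not the filtrations commute.

For a finite set $A$ we write $S_A=\sum_{i\in A}X_i$. We also put $\LL(x)=\log\log\max\{x,e^e\}$.

\begin{Theorem}\label{thm:main}
There is a constant $C$, depending only on $d$, $p$ and $\B$, such that for every admissible field and all finite lower sets $\Lambda_1\subset\dots\subset\Lambda_N$ of $\N^d$,
\begin{equation}\label{eq:main}
\E\max_{1\le t\le N}\norm{S_{\Lambda_t}}^p\le C\,(\LL N)^{(d-1)(p-1)}\sum_{i\in\Lambda_N}\E\norm{X_i}^p .
\end{equation}
\end{Theorem}

The constant does not depend on the sizes or shapes of the sets. For $d=1$ we recover Doob's inequality. For real orthomartingale differences and $p=2$, the inequality reads
\[
\Big\|\max_{t\le N}|S_{\Lambda_t}|\Big\|_2\le C(\LL N)^{(d-1)/2}\norm{S_{\Lambda_N}}_2 .
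\]
The assumption that the sets are lower sets cannot be dropped, even for $d=1$, since rearranged Haar series lose a factor $\sqrt{\log N}$.

Let us describe the idea, which replaces stopping times. If a lower set contains a point $q$, then the sum over this set is a rectangular sum plus $d$ one-parameter martingales, each of which starts after $q$. Hence the sum is still small when $q$ is selected at random with a weight that is known at $q$. We take as weights the contributions to the $p$-variation. All but a tiny proportion of the weight is then carried by points at which the sum is small. Between such points, a crude dyadic estimate suffices. Since this estimate costs a power of $\log N$, the exceptional proportion need only be a negative power of $\log N$, and this costs a power of $\log\log N$.

\begin{Theorem}\label{thm:counter}
There is a real admissible field $(X_i)_{i\in\N^2}$, with $|X_i|$ predictable in both directions, such that $\sum_i\E X_i^2<\infty$ and the triangular sums
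\[
\sum_{i_1+i_2\le n}X_i
\]
diverge almost surely as $n\to\infty$. In particular, for $d=p=2$ and $\B=\mathbb R$, the best constant in \eqref{eq:main} tends to infinity with $N$.
\end{Theorem}

The example comes from a simple random walk. Its forward and backward stochastic integrals differ by a local time, a classical fact (see \cite{FPS}). We turn this local time into a gap between two nearby partial sums.

\section{Applications}

In this section $d\ge2$, and $(\Lambda_n)_{n\ge1}$ is an increasing sequence of finite lower sets, with $\Lambda_0=\emptyset$.

\subsection{Series and laws of large numbers}

\begin{Corollary}\label{cor:series}
Let $(X_i)$ be admissible and put
\[
w_n=(\LL n)^{(d-1)(p-1)},\qquad \sigma_n=\sum_{i\in\Lambda_n\setminus\Lambda_{n-1}}\E\norm{X_i}^p .
\]
\begin{enumerate}
\item If $\sum_nw_n\sigma_n<\infty$, then $S_{\Lambda_n}$ converges almost surely.
\item If $0<b_n\uparrow\infty$ and $\sum_nw_n\sigma_nb_n^{-p}<\infty$, then $S_{\Lambda_n}/b_n\to0$ almost surely.
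\end{enumerate}
\end{Corollary}

By Theorem \ref{thm:counter}, the factor $w_n$ in item 1 cannot be omitted.

\subsection{Weighted sums of identically distributed fields}

For identically distributed fields the dependence on $N$ disappears, at the price of an iterated logarithm in the moment condition.

\begin{Corollary}\label{cor:weighted}
Let $(Y_i)$ be a real orthomartingale difference field whose terms all have the law of $Y$. Assume that $\E[Y^2(\LL|Y|)^\gamma]<\infty$ for some $\gamma>d-1$. There is a constant $C$, depending only on $d$, $\gamma$ and the law of $Y$, such that for all real numbers $a_i$,
\[
\E\sup_{n\ge1}\Big|\sum_{i\in\Lambda_n}a_iY_i\Big|^2\le C\sum_ia_i^2 .
\]
If $\sum_ia_i^2<\infty$, these sums converge almost surely.
\end{Corollary}

\subsection{Hyperbolic sums of multiple Haar and Fourier series}

In this subsection indices start at $0$. On $\mathbb L^2[0,1)$, let $\Delta_0$ be the mean and let $\Delta_j$, $j\ge1$, be the $j$-th dyadic martingale difference. Let $\delta_0=\Delta_0$ and let $\delta_j$, $j\ge1$, be the Fourier projection on the frequencies $2^{j-1}\le|k|<2^j$. For $i\in\Z_+^d$, let $\Delta_i$ and $\delta_i$ be the corresponding tensor products, and put $|i|_1=\sum_\ell|i_\ell|$. The sums over the simplices $\{|i|_1\le n\}$ are the dyadic hyperbolic cross sums of approximation theory \cite{DTU}.

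\begin{Corollary}\label{cor:fourier}
Let $P_i$ stand either for $\Delta_i$ or for $\delta_i$. For all finite lower sets $\Lambda_1\subset\dots\subset\Lambda_N$ of $\Z_+^d$ and all $f\in\mathbb L^2([0,1)^d)$,
\begin{equation}\label{eq:fourier}
\Big\|\max_{n\le N}\Big|\sum_{i\in\Lambda_n}P_if\Big|\Big\|_2\le C_d(\LL N)^{(d-1)/2}\norm f_2 .
\end{equation}
If $\sum_i(\LL|i|_1)^{d-1}\norm{P_if}_2^2<\infty$, then $\sum_{|i|_1\le n}P_if\to f$ almost everywhere.
\end{Corollary}

For Fourier series, the last condition says that $\sum_k|\widehat f(k)|^2(\LL\log(2+|k|))^{d-1}$ is finite. The Rademacher--Menshov theorem requires the weight $(\LL|k|)^2$.

\section{Proofs}

The letter $C$ denotes constants that depend only on $d$, $p$ and $\B$, unless stated otherwise. For an admissible field we define
\[
v_i=(I+\E^1_{i_1-1})\cdots(I+\E^d_{i_d-1})\norm{X_i}^p,\qquad V_A=\sum_{i\in A}v_i .
\]
Then $\E v_i=2^d\,\E\norm{X_i}^p$, and $v_i$ is $\G^\ell_{i_\ell}$-measurable for every $\ell$. This measurability is the only use we make of item 2 of Definition \ref{def}. Admissibility is preserved when the $X_i$ are multiplied by deterministic numbers. It is also preserved when one coordinate is frozen.

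\subsection{Proof of Theorem \ref{thm:main}}

We argue by induction on $d$. For $d=1$ the lower sets are intervals, and the result is contained in Lemma \ref{lem:rect}. Let $d\ge2$ and assume that the theorem holds in dimension $d-1$.

By repeating the last set, we may assume that $N=2^L$ with $L\ge3$. We set $X_i=0$ outside $\Lambda_N$, and we put $\Lambda_0=\emptyset$ and
\[
S_t=S_{\Lambda_t},\qquad \Sigma=\sum_i\E\norm{X_i}^p,\qquad V=V_{\Lambda_N},\qquad u=3\log L .
\]
For $q\in\Lambda_N$, let $\tau(q)$ be the smallest $t$ such that $q\in\Lambda_t$.

\subsubsection{Control of the slices}

For $1\le\ell\le d$ and $j\ge1$, define
\[
\Xi^\ell_j=\max_{t\le N}\ \max_{q\in\N^d}\Big\|\sum_{i\in\Lambda_t,\ i_\ell=j,\ i\imd q}X_i\Big\| .
\]
The sets $\{i\in\Lambda_t:i_\ell=j\}$ form an increasing sequence of lower sets in the other $d-1$ coordinates. By Lemma \ref{lem:rect} and the induction hypothesis,
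\[
\E(\Xi^\ell_j)^p\le Cu^{(d-2)(p-1)}\sum_{i:\,i_\ell=j}\E\norm{X_i}^p .
\]
Therefore the variable
\[
W=V+\sum_{\ell=1}^d\sum_{j\ge1}(I+\E^\ell_{j-1})(\Xi^\ell_j)^p
\]
satisfies
\begin{equation}\label{eq:W}
\E W\le Cu^{(d-2)(p-1)}\Sigma .
\end{equation}

\subsubsection{Decomposition at a point}

Fix $q\in\Lambda_N$. Since $\Lambda_{\tau(q)}$ is a lower set containing $q$, it contains the rectangle $\{i\imd q\}$. We classify its other points according to the first coordinate in which they exceed $q$. This gives
\begin{equation}\label{eq:decomp}
S_{\tau(q)}=\sum_{i\imd q}X_i+\sum_{\ell=1}^dM^{q,\ell},\qquad M^{q,\ell}=\sum_{j>q_\ell}D^{q,\ell}_j,
\end{equation}
where $D_j^{q,\ell}$ is the sum of the $X_i$ over those $i\in\Lambda_{\tau(q)}$ for which $i_\ell=j$ and $i_k\le q_k$ for all $k<\ell$.

The $D^{q,\ell}_j$, $j>q_\ell$, are martingale differences for the filtration $(\G^\ell_j)_{j\ge q_\ell}$, and $\|D^{q,\ell}_j\|\le\Xi^\ell_j$. Hence
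\begin{equation}\label{eq:U}
U^{q,\ell}:=\sum_{j>q_\ell}(I+\E^\ell_{j-1})\|D^{q,\ell}_j\|^p\le W .
\end{equation}

Let $c$ be the constant of Lemma \ref{lem:one}. We call $q$ \emph{good} if $\|M^{q,\ell}\|^p\le2cu^{p-1}W$ for every $\ell$, and \emph{bad} otherwise. This is a random property. With $R=\max_q\|\sum_{i\imd q}X_i\|$, we obtain from \eqref{eq:decomp} that
\begin{equation}\label{eq:good}
\|S_{\tau(q)}\|^p\le C\big(R^p+u^{p-1}W\big)\qquad\text{for every good }q .
\end{equation}

\subsubsection{The bad points have small weight}

Let $Q=\sum_{q\text{ bad}}v_q$. We claim that
\begin{equation}\label{eq:bad}
\E Q\le Cue^{-u}\,\E W .
\end{equation}

Fix $\ell$ and put $V^\ell_j=\sum_{i:\,i_\ell\le j}v_i$. This variable is $\G^\ell_j$-measurable, nondecreasing in $j$, and at most $W$. By monotonicity, the points $q$ with $V^\ell_{q_\ell}\le e^{-u}W$ have total weight at most $e^{-u}W$.

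Suppose now that $V^\ell_{q_\ell}>e^{-u}W$. Then there is an integer $m\in[0,2u]$ such that $W\le2^mV^\ell_{q_\ell}<2W$. If moreover $\|M^{q,\ell}\|^p>2cu^{p-1}W$, then, by \eqref{eq:U}, the event
\[
A(q,\ell,m)=\Big\{\|M^{q,\ell}\|^p>cu^{p-1}2^mV^\ell_{q_\ell},\quad U^{q,\ell}\le2^mV^\ell_{q_\ell}\Big\}
\]
occurs. It follows that
\[
Q\le de^{-u}W+\sum_{\ell=1}^d\ \sum_{0\le m\le2u}\ \sum_{q\in\Lambda_N}v_q\ind_{A(q,\ell,m)} .
\]
Both $v_q$ and $V^\ell_{q_\ell}$ are $\G^\ell_{q_\ell}$-measurable, and $V^\ell_{q_\ell}>0$ whenever $v_q>0$. Inequality \eqref{eq:exp} of Lemma \ref{lem:one} therefore gives
\[
\E\big[v_q\ind_{A(q,\ell,m)}\big]\le e^{-u}\,\E v_q .
\]
Summing over $q$, $m$ and $\ell$ proves \eqref{eq:bad}.

\subsubsection{Between two good points}

For a dyadic interval $J=(a,b]$ of $\{1,\dots,N\}$, put $\Lambda(J)=\Lambda_b\setminus\Lambda_a$. Let $Z$ be the sum, over all dyadic intervals $J$, of the variables $Z_{\Lambda(J)}$ of Lemma \ref{lem:multi}. Each point of $\Lambda_N$ belongs to $L+1$ of the sets $\Lambda(J)$, so that
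\begin{equation}\label{eq:Z}
\E Z\le CLu^de^{-u}\,\E V .
\end{equation}

Let $1\le t\le N$. Let $s$ be the largest number $\tau(q)\le t$ with $q$ good, and let $s=0$ if there is none. Every point of $\Lambda_t\setminus\Lambda_s$ is bad. The interval $(s,t]$ is a disjoint union of at most $2L$ dyadic intervals. Since the bound of Lemma \ref{lem:multi} holds pointwise, H\"older's inequality yields
\[
\norm{S_t-S_s}^p\le(2L)^{p-1}\big(Cu^dV_{\Lambda_t\setminus\Lambda_s}+Z\big)\le CL\big(u^dQ+Z\big).
\]
Together with \eqref{eq:good}, this shows that
\[
\max_{t\le N}\norm{S_t}^p\le C\big(R^p+u^{p-1}W+Lu^dQ+LZ\big).
\]

We take expectations and use Lemma \ref{lem:rect}, \eqref{eq:bad} and \eqref{eq:Z}. Since $L^2u^{d+1}e^{-u}=u^{d+1}/L$ is bounded, we get
\[
\E\max_{t\le N}\norm{S_t}^p\le C\big(\Sigma+u^{p-1}\E W\big).
\]
By \eqref{eq:W}, this is at most $Cu^{(d-1)(p-1)}\Sigma$. As $u\le C\LL N$, the induction is complete. \qed

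\subsection{Proof of Theorem \ref{thm:counter}}

A \emph{word} is a sequence $\omega=(\omega_1,\dots,\omega_n)$ in which each letter $\omega_k=(\tau_k,\eps_k)$ either belongs to $\{1,\dots,N\}\times\{-1,1\}$ or is the empty letter $(0,0)$. We call $\tau_k$ the position and $\eps_k$ the sign of the letter. Put
\[
\Phi(\omega)=\max_{0\le t\le N}\Big|\sum_{k=1}^nk^{-1/2}\eps_k\ind\{\tau_k\le t\}\Big|,\qquad H_n=\sum_{k=1}^n\frac1k .
\]
A probability law on words is \emph{balanced} if, for every $k$,
\[
\E[\eps_k\mid\omega_1,\dots,\omega_{k-1},\tau_k]=0
\quad\text{and}\quad
\E[\eps_k\mid\tau_k,\omega_{k+1},\dots,\omega_n]=0 .
\]

\begin{Proposition}\label{prop}
For every $n$ there are an integer $N$ and a balanced law such that $\E\Phi\ge H_n/9$.
\end{Proposition}

We first build an example which is balanced when only the relative order of the positions is observed. Duality and Ramsey's theorem then remove this restriction. Reductions to order-invariant objects of this kind are familiar from \cite{BS} and \cite{ALMM}.

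\subsubsection{An example up to relative order}

Let $\eps_k,\eps_k'$, $1\le k\le n$, be independent symmetric signs. Set $g_1=0$ and
\[
h_k=g_k-\eps_k,\qquad g_{k+1}=h_k+\eps_k',\qquad x_k=h_k+\eps_k\frac k{n+1}.
\]
Thus $g_1,h_1,g_2,h_2,\dots$ is a simple random walk, the $g_k$ are even and the $h_k$ are odd. The point $x_k$ lies between $h_k$ and $g_k$. Its distance to the odd integers is $k/(n+1)$, and its distance to the even integers is $1-k/(n+1)$. In particular the $x_k$ are distinct.

If $l<k$, then $x_l$ is farther from $g_k$ than $x_k$ is. Hence $x_l<x_k$ if and only if $x_l<g_k$. Both $x_l$ and $g_k$ are determined by signs of index less than $k$. Therefore:
\begin{itemize}
\item[(F)] $\eps_k$ is independent of the pair formed by $(\eps_1,\dots,\eps_{k-1})$ and the relative order of $x_1,\dots,x_k$.
\end{itemize}
If $l>k$, then $x_l$ is farther from $h_k$ than $x_k$ is. Hence $x_l<x_k$ if and only if $x_l<h_k$. The differences $x_l-h_k$ are determined by $\eps_k'$ and the signs of index larger than $k$. Therefore:
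\begin{itemize}
\item[(B)] $\eps_k$ is independent of the pair formed by $(\eps_{k+1},\dots,\eps_n)$ and the relative order of $x_k,\dots,x_n$.
\end{itemize}

Finally, $x_k\in(-1,0)$ exactly when $g_k=0$ and $\eps_k=1$. Since $\PP(g_k=0)=\binom{2k-2}{k-1}4^{1-k}\ge1/(2\sqrt k)$, we have
\begin{equation}\label{eq:local}
\E\sum_{k=1}^nk^{-1/2}\eps_k\ind\{-1<x_k<0\}\ge\frac{H_n}4 .
\end{equation}

\subsubsection{Proof of Proposition \ref{prop}}

Let $\mathcal E$ be the linear span of all functions on words of the two forms
\[
\eps_k\,\alpha(\omega_1,\dots,\omega_{k-1},\tau_k)
\qquad\text{and}\qquad
\eps_k\,\beta(\tau_k,\omega_{k+1},\dots,\omega_n).
\]
A law is balanced if and only if it annihilates $\mathcal E$. The point mass at the empty word is balanced. Let $m\in[0,n]$ be the maximum of $\E\Phi$ over all balanced laws. By duality for finite linear programs, there is $G\in\mathcal E$ such that
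\begin{equation}\label{eq:dual}
\Phi\le m+G\qquad\text{on all words.}
\end{equation}
In particular $G\ge-n$. For fixed positions, the average of $G$ over all choices of signs is zero. Hence $|G|\le n2^n$, a bound that does not depend on $N$.

Let $\delta=1/(288n^2)$. For $s\le n$, colour each $s$-element subset of $\{1,\dots,N\}$ as follows. List, in an order that depends only on ranks, all the words with $s$ nonempty letters whose positions form this subset, and record the values $\lfloor G/\delta\rfloor$. The number of colours depends only on $n$. By Ramsey's theorem, if $N$ is large enough, there is a set $T$ of $n$ positions with the following property:
\begin{itemize}
\item[(R)] if the nonempty letters of a word have distinct positions in $T$, then moving these positions inside $T$, without changing their relative order, changes $G$ by at most $\delta$.
\end{itemize}

Let $\omega$ be the random word whose signs are the $\eps_k$ of the previous step, and whose position $\tau_k$ is the element of $T$ with the same rank as $x_k$. The sum in \eqref{eq:local} is a difference of two of the partial sums that define $\Phi$. Hence $\E\Phi(\omega)\ge H_n/8$.

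It remains to estimate $\E G(\omega)$. Let $G_{[l,k]}$ be the value of $G$ after all letters with index outside $[l,k]$ have been made empty. It vanishes when $[l,k]$ is empty. For $l\le k$, put
\[
\Gamma_{l,k}=G_{[l,k]}-G_{[l+1,k]}-G_{[l,k-1]}+G_{[l+1,k-1]} .
\]
By telescoping, $G=\sum_{l\le k}\Gamma_{l,k}$, and $\Gamma_{l,k}$ depends only on $\omega_l,\dots,\omega_k$.

A term $\eps_j\alpha(\omega_1,\dots,\omega_{j-1},\tau_j)$ of $G$ contributes to $\Gamma_{l,k}$ only if $j=k$, and its contribution is then odd in $\eps_k$. In the same way, a term $\eps_j\beta(\tau_j,\omega_{j+1},\dots,\omega_n)$ contributes only if $j=l$, and its contribution is odd in $\eps_l$.

Let $\overline\Gamma_{l,k}$ be the value of $\Gamma_{l,k}$ after $\tau_l,\dots,\tau_k$ have been moved, in the same relative order, to the first $k-l+1$ elements of $T$. By (R), $|\Gamma_{l,k}-\overline\Gamma_{l,k}|\le4\delta$. Moreover, $\overline\Gamma_{l,k}$ is the sum of two functions of $\eps_l,\dots,\eps_k$ and of the relative order of $x_l,\dots,x_k$. The first is odd in $\eps_k$ and has mean zero by (F). The second is odd in $\eps_l$ and has mean zero by (B). Thus $|\E G(\omega)|\le4\delta n^2=1/72$, and \eqref{eq:dual} gives
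\[
m\ge\frac{H_n}8-\frac1{72}\ge\frac{H_n}9 .\qquad\qed
\]

\subsubsection{Construction of the field}

Take the law given by Proposition \ref{prop}. There is $x>0$ such that $\pi:=\PP(\Phi>x)$ satisfies $x^2\pi\ge(H_n/20)^2$. Otherwise, integrating the tail of $\Phi$ would give $\E\Phi\le H_n/10$.

Put $K=nN$. For $\nu=(k-1)N+q$ with $1\le k\le n$ and $1\le q\le N$, set $q(\nu)=q$ and
\[
Y_\nu=x^{-1}k^{-1/2}\eps_k\ind\{\tau_k=q\}.
\]
Since the law is balanced, $Y_\nu$ is centred given $|Y_\nu|$ and all the earlier terms. It is also centred given $|Y_\nu|$ and all the later terms. Moreover,
\[
\sum_\nu\E Y_\nu^2\le\frac{400\,\pi}{H_n},
\qquad
\PP\Big(\max_{t\le N}\Big|\sum_{q(\nu)\le t}Y_\nu\Big|>1\Big)=\pi .
\]
We call $(Y_\nu)_{\nu\le K}$ a block.

For each $a\ge1$, choose $n$ with $H_n\ge2^a$ and take $\lceil1/\pi\rceil$ copies of the corresponding block. Take all these blocks independent. Their total variance is at most $\sum_a800\cdot2^{-a}$, while their probabilities $\pi$ have an infinite sum. By the Borel--Cantelli lemma, the above maximum exceeds $1$ for infinitely many blocks, almost surely.

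We place the blocks one after another along the diagonal. A block with offset $o$ is placed by setting
\[
X_i=Y_\nu\qquad\text{at}\qquad i=\big(o+\nu N,\ o+(K-\nu)N+q(\nu)\big).
\]
The first offset is $0$, and the offset following $o$ is $o+(K+1)N$. All other $X_i$ are zero.

Distinct blocks use distinct rows and distinct columns. Within a block, $i_1$ is strictly increasing in $\nu$ and $i_2$ is strictly decreasing. Hence the field is admissible, with predictable absolute values, for the filtrations
\[
\G^\ell_j=\sigma(X_i:i_\ell\le j)\vee\sigma(|X_i|:i_\ell=j+1),\qquad \ell=1,2 .
\]
Within a block, $i_1+i_2=2o+KN+q(\nu)$, and these values increase from one block to the next. So the partial sums $\sum_{q(\nu)\le t}Y_\nu$ of each block are increments of the triangular sums. These therefore fail the Cauchy criterion almost surely.

The best constant in \eqref{eq:main} is nondecreasing in $N$. If it were bounded, applying the inequality to the tails of the series would give almost sure convergence. \qed

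\subsection{Proof of Corollary \ref{cor:series}}

Let $n_k$ be the first $n$ with $w_n\ge2^k$. For $n_k\le n<n_{k+1}$ we have $2^k\le w_n<2^{k+1}$. Apply Theorem \ref{thm:main} to the field set to zero on $\Lambda_{n_k-1}$. This gives
\[
\E\max_{n_k\le n<n_{k+1}}\big\|S_{\Lambda_n}-S_{\Lambda_{n_k-1}}\big\|^p\le C\sum_{n_k\le n<n_{k+1}}w_n\sigma_n .
\]
The right hand side is summable in $k$, so these maxima tend to $0$ almost surely. By Lemma \ref{lem:rect}, the $\mathbb L^p$ norm of $S_{\Lambda_{n_{k+1}-1}}-S_{\Lambda_{n_k-1}}$ is $O(2^{-k/p})$. Hence $S_{\Lambda_{n_k-1}}$ converges almost surely, and item 1 follows.

For item 2, divide $X_i$ by $b_n$ when $i\in\Lambda_n\setminus\Lambda_{n-1}$, and use item 1 and Kronecker's lemma. \qed

\subsection{Proof of Corollary \ref{cor:weighted}}

Here constants may also depend on $\gamma$ and on the law of $Y$. We may assume that $\sum_ia_i^2=1$ and that there are finitely many sets. Put $A_k=\exp\exp(2^k)$ for $k\ge0$, put $A_{-1}=0$, and define
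\[
Y^{(k)}_i=\prod_{\ell=1}^d(I-\E^\ell_{i_\ell-1})\big(Y_i\ind\{A_{k-1}<|Y_i|\le A_k\}\big).
\]
Each $(Y_i^{(k)})_i$ is an orthomartingale difference field, and $Y_i=\sum_kY_i^{(k)}$ in $\mathbb L^2$. Moreover $|Y_i^{(k)}|\le2^dA_k$ and $\|Y_i^{(k)}\|_2\le C2^{-k\gamma/2}$.

Fix $k$, and put $\theta=A_k^{-8}$ and $T_n=\sum_{i\in\Lambda_n}a_iY_i^{(k)}$. Group the indices $n$ according to the value of $\lfloor\theta^{-1}\sum_{i\in\Lambda_n}a_i^2\rfloor$. There are at most $2/\theta$ groups. By Theorem \ref{thm:main}, the maximum of $|T_n|$ over the first elements of the groups has $\mathbb L^2$ norm at most $C2^{k(d-1-\gamma)/2}$.

Inside a group we use fourth moments. Iterating Burkholder's inequality in each coordinate (see \cite[Subsection 1.2]{Gir}) gives, for $m<n$,
\[
\E|T_n-T_m|^4\le CA_k^4\Big(\sum_{i\in\Lambda_n\setminus\Lambda_m}a_i^2\Big)^2 .
\]
M\'oricz's theorem \cite{Mor} states that such a bound, by a power larger than $1$ of an additive function of the interval, also holds for the maximum of the partial sums, up to a constant factor. Hence the oscillation of $T_n$ in a group has fourth moment at most $CA_k^4\theta^2$. Summing over the groups, we see that the largest oscillation has $\mathbb L^4$ norm at most $C/A_k$.

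Both bounds are summable in $k$, which proves the inequality. Applying it to the tails of the series gives the convergence. \qed

\subsection{Proof of Corollary \ref{cor:fourier}}

Let $(f_j)_{j\in\Z_+^d}$ be functions with $\Delta_jf_j=f_j$. Let $\rho_1,\dots,\rho_d$ be independent symmetric signs, and reveal $\rho_\ell$ at the first step of the $\ell$-th dyadic filtration. After a shift of the indices by $(1,\dots,1)$, the variables $\rho_1\cdots\rho_df_j$ form an orthomartingale difference field for a product filtration. Theorem \ref{thm:main} therefore gives
\begin{equation}\label{eq:haar}
\Big\|\max_{n\le N}\Big|\sum_{j\in\Lambda_n}f_j\Big|\Big\|_2\le C(\LL N)^{(d-1)/2}\Big(\sum_j\norm{f_j}_2^2\Big)^{1/2}.
\end{equation}
This proves \eqref{eq:fourier} for $P_i=\Delta_i$.

In one variable we have $\norm{\Delta_j\delta_k}_{2\to2}\le C2^{-|j-k|/2}$. For $j\ge k$ this follows from the inequalities of Poincar\'e and Bernstein. For $j<k$, a function $h$ in the range of $\Delta_j$ satisfies
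\[
\norm{\delta_kh}_2^2\le\big\|h(\cdot+2^{-k-1})-h\big\|_2^2\le C2^{j-k}\norm h_2^2,
\]
and we take adjoints.

Now write $\delta_if=\sum_{m\in\Z^d}\Delta_{i+m}\delta_if$, with the convention that operators with a negative index vanish. For fixed $m$, apply \eqref{eq:haar} to the functions $f_j=\Delta_j\delta_{j-m}f$ and the lower sets $\{j\in\Z_+^d:(j-m)_+\in\Lambda_n\}$, where the positive part is taken coordinatewise. Since $\sum_j\norm{f_j}_2^2\le C2^{-|m|_1}\norm f_2^2$, the resulting bounds are summable in $m$. This proves \eqref{eq:fourier} for $P_i=\delta_i$.

The convergence statement follows from \eqref{eq:fourier} and orthogonality, exactly as in the proof of Corollary \ref{cor:series}. \qed

\appendix
\section{Appendix}

An $r$-smooth space is $p$-smooth for $1<p\le r$. It therefore has an equivalent norm for which
\[
\norm{x+y}^p+\norm{x-y}^p\le2\norm x^p+K\norm y^p
\]
with some constant $K$ (see \cite{Pis}). Up to the values of the constants, the statements below are unaffected by a change of equivalent norm. We use this norm in the proofs.

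Let $J_x$ be the derivative of $\norm\cdot^p$ at $x$, so that $\norm{J_x}=p\norm x^{p-1}$. By convexity, $\norm{x-y}^p\ge\norm x^p-J_x(y)$. Hence
\begin{equation}\label{eq:smooth}
\norm{x+y}^p\le\norm x^p+J_x(y)+K\norm y^p .
\end{equation}
In particular, martingale differences satisfy $\E\|\sum_jD_j\|^p\le C\sum_j\E\norm{D_j}^p$.

\subsection{Sums over rectangles}

The following lemma is Cairoli's iteration argument \cite{Cai}.

\begin{Lemma}\label{lem:rect}
For an admissible field and finite sets $A,A_1,\dots,A_N$,
\[
\E\norm{S_A}^p\le C\sum_{i\in A}\E\norm{X_i}^p
\]
and
\[
\E\max_{t\le N}\max_{q\in\N^d}\big\|S_{A_t\cap\{i\imd q\}}\big\|^p\le C\,\E\max_{t\le N}\norm{S_{A_t}}^p .
\]
\end{Lemma}

\begin{proof}
For the first bound, apply the one-parameter inequality in each coordinate in turn. For the second, note that $S_{A_t\cap\{i\imd q\}}=\E^1_{q_1}\cdots\E^d_{q_d}S_{A_t}$. Its norm is at most $\E^1_{q_1}\cdots\E^d_{q_d}\max_t\norm{S_{A_t}}$. It remains to use Doob's inequality $d$ times.
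\end{proof}

\subsection{Tail inequalities}

The next lemma combines the exponential method of Pinelis \cite{Pin}, normalisation by both the optional and the predictable variation as in \cite{Del}, and Burkholder's stopping argument \cite{Bur}.

\begin{Lemma}\label{lem:one}
Let $M_j=D_1+\dots+D_j$, $j\le n$, be a $\B$-valued martingale in $\mathbb L^p$ for a filtration $(\G_j)_{j\ge0}$. Put $M^*=\max_j\norm{M_j}$ and
\[
U=\sum_{j=1}^n\big(\norm{D_j}^p+\E[\norm{D_j}^p\mid\G_{j-1}]\big).
\]
There is $c\ge1$, depending only on $p$ and $\B$, such that for every $u\ge1$ and every positive $\G_0$-measurable $y$,
\begin{equation}\label{eq:exp}
\PP\big((M^*)^p>cu^{p-1}y,\ U\le y\ \big|\ \G_0\big)\le e^{-u} .
\end{equation}
Moreover,
\begin{equation}\label{eq:excess}
\E\big((M^*)^p-3^pcu^{p-1}U\big)_+\le Ce^{-u}\,\E U .
\end{equation}
\end{Lemma}

\begin{proof}
Let $\phi(x)=(1+\norm x^p)^{1/p}$. By concavity of $t\mapsto t^{1/p}$ and \eqref{eq:smooth},
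\[
\phi(x+z)\le\phi(x)+\xi_x(z)+K\norm z^p,
\]
where $\xi_x=J_x/(p\phi(x)^{p-1})$ has norm at most $1$.

For all real $a$ we have $e^{a-2|a|^p}\le1+a+2|a|^p$. Indeed, for $|a|\le1/2$ this follows from $\log(1+a)\ge a-a^2$. For $|a|>1/2$, the left side is at most $1$ and the right side is at least $1$.

Let $U_j$ be the $j$-th partial sum of $U$, and let $\lambda=(u/y)^{1/p}$. The last two inequalities show that
\[
\exp\big(\phi(\lambda M_j)-(K+2)\lambda^pU_j\big)
\]
is a positive supermartingale, with initial value $e$. Take $c=(K+4)^p$. On the event in \eqref{eq:exp}, this supermartingale exceeds $e^{2u}$ at some time. The conditional probability of that is at most $e^{1-2u}\le e^{-u}$.

Next let $x>0$, and let $\sigma$ be the first time at which $\norm{M_j}>x$. On the event $\{cu^{p-1}U\le x^p\}$ all increments have norm at most $x$. So if also $M^*>3x$, the martingale restarted at $\sigma$ exceeds $x$ in norm. Applying \eqref{eq:exp} to this martingale gives
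\[
\PP\big(M^*>3x,\ cu^{p-1}U\le x^p\big)\le e^{-u}\,\PP(M^*>x).
\]
Integrating with respect to $(3x)^p$ bounds the left side of \eqref{eq:excess} by $3^pe^{-u}\E(M^*)^p$. Finally, $\E(M^*)^p\le C\,\E U$ by Doob's inequality and \eqref{eq:smooth}.
\end{proof}

\begin{Lemma}\label{lem:multi}
Let $(X_i)$ be admissible, let $A\subset\N^d$ be finite and let $u\ge1$. There is a nonnegative random variable $Z_A$ such that
\[
\norm{S_A}^p\le Cu^dV_A+Z_A
\qquad\text{and}\qquad
\E Z_A\le Cu^de^{-u}\,\E V_A .
\]
\end{Lemma}

\begin{proof}
For $d=1$ this follows from \eqref{eq:excess}, since $u^{p-1}\le u$. Let $d\ge2$, and let $D_j$ be the sum of the $X_i$ over the slice $\{i\in A:i_1=j\}$. By induction,
\[
\norm{D_j}^p\le Cu^{d-1}V_j'+Z_j,\qquad \E Z_j\le Cu^{d-1}e^{-u}\,\E V_j',
\]
where $V'_j$ is the weight of the slice, computed with the last $d-1$ filtrations. By definition, $\sum_j(I+\E^1_{j-1})V_j'=V_A$. Hence
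\[
U:=\sum_j(I+\E^1_{j-1})\norm{D_j}^p\le Cu^{d-1}V_A+\sum_j(I+\E^1_{j-1})Z_j .
\]
Moreover, $\E U\le C\,\E V_A$ by Lemma \ref{lem:rect}. By \eqref{eq:excess}, we can therefore take
\[
Z_A=\big(\norm{S_A}^p-3^pcuU\big)_++3^pcu\sum_j(I+\E^1_{j-1})Z_j .\qedhere
\]
\end{proof}

\begin{thebibliography}{ALMM19}

\bibitem[ALMM19]{ALMM} N. Alon, R. Livni, M. Malliaris and S. Moran, \emph{Private PAC learning implies finite Littlestone dimension}, Proceedings of the 51st ACM Symposium on Theory of Computing, 2019, 852--860.

\bibitem[BS75]{BS} A. Brunel and L. Sucheston, \emph{On $J$-convexity and some ergodic super-properties of Banach spaces}, Trans. Amer. Math. Soc. \textbf{204} (1975), 79--90.

\bibitem[Bur73]{Bur} D. L. Burkholder, \emph{Distribution function inequalities for martingales}, Ann. Probab. \textbf{1} (1973), 19--42.

\bibitem[Cai70]{Cai} R. Cairoli, \emph{Une in\'egalit\'e pour martingales \`a indices multiples et ses applications}, S\'eminaire de Probabilit\'es IV, Lecture Notes in Math. 124, Springer, 1970, 1--27.

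\bibitem[Del09]{Del} B. Delyon, \emph{Exponential inequalities for sums of weakly dependent variables}, Electron. J. Probab. \textbf{14} (2009), 752--779.

\bibitem[DTU18]{DTU} D. D\~ung, V. Temlyakov and T. Ullrich, \emph{Hyperbolic Cross Approximation}, Birkh\"auser, 2018.

\bibitem[FPS95]{FPS} H. F\"ollmer, P. Protter and A. N. Shiryaev, \emph{Quadratic covariation and an extension of It\^o's formula}, Bernoulli \textbf{1} (1995), 149--169.

\bibitem[Gir22]{Gir} D. Giraudo, \emph{Deviation inequality for Banach-valued orthomartingales}, arXiv preprint, December 2022.

\bibitem[Hon14]{Hon} P. Honz\'ik, \emph{Maximal Marcinkiewicz multipliers}, Ark. Mat. \textbf{52} (2014), 135--147.

\bibitem[Kar20]{Kar} G. A. Karagulyan, \emph{On systems of non-overlapping Haar polynomials}, Ark. Mat. \textbf{58} (2020), 121--131.

\bibitem[KS89]{KS} B. S. Kashin and A. A. Saakyan, \emph{Orthogonal Series}, American Mathematical Society, 1989.

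\bibitem[M\'or76]{Mor} F. M\'oricz, \emph{Moment inequalities and the strong laws of large numbers}, Z. Wahrsch. Verw. Gebiete \textbf{35} (1976), 299--314.

\bibitem[Pin94]{Pin} I. Pinelis, \emph{Optimum bounds for the distributions of martingales in Banach spaces}, Ann. Probab. \textbf{22} (1994), 1679--1706.

\bibitem[Pis75]{Pis} G. Pisier, \emph{Martingales with values in uniformly convex spaces}, Israel J. Math. \textbf{20} (1975), 326--350.

\bibitem[Rey25]{Rey} G. Rey, \emph{Merryfield's inequality for multiparameter martingales}, arXiv:2506.02974.

\bibitem[Rze25]{Rze} M. Rzeszut, \emph{One-sided Davis inequality for (F4) filtrations}, arXiv:2511.08712.

\bibitem[Wal79]{Wal} J. B. Walsh, \emph{Convergence and regularity of multiparameter strong martingales}, Z. Wahrsch. Verw. Gebiete \textbf{46} (1979), 177--192.

\end{thebibliography}
\end{document}
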